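# A short proof of the classical freeness of orthosymplectic affine vertex superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Creutzig, Linshaw and Song proved that the free-field image of $V^n(\mathfrak{osp}_{m|2r})$ is classically free for all positive integers $m,n,r$. They deduced the same for the simple algebra $L_n(\mathfrak{osp}_{m|2r})$ when $n+r+1-m/2>0$. We give an elementary proof of both statements. In place of the invariant theory of arc spaces we use two facts about integers: a sum of squares is smallest when its terms are balanced, and the rearrangement inequality. In place of a simplicity theorem for cosets we use one Casimir estimate. The proof also gives an explicit monomial basis.

## 1. Introduction

We work over $\mathbb C$. For a vertex superalgebra $V$, let $R_V=V/\operatorname{span}\{a_{(-2)}b\}$ be Zhu's commutative algebra, and let $\operatorname{gr}^FV$ be the associated graded algebra of Li's filtration. For a supercommutative algebra $A$, let $A_\infty$ be the differential superalgebra obtained by freely adjoining a derivation $\partial$. There is a canonical surjection
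$$\Phi:(R_V)_\infty\longrightarrow \operatorname{gr}^FV,$$
and $V$ is *classically free* if $\Phi$ is an isomorphism [EH, L2].

Let $\mathfrak g=\mathfrak{osp}_{m|2r}$, with invariant form normalized so that the long roots of $\mathfrak{sp}_{2r}$ have squared length $2$. Then $h^\vee=r+1-m/2$. From now on,
$$V=\tilde V^n(\mathfrak g)\subset \mathcal S(nm)\otimes\mathcal E(2nr)$$
is the image of $V^n(\mathfrak g)$ in its standard $\beta\gamma bc$-realization, recalled in §3.

**Theorem.** *Let $n,r\ge1$ and $m\ge0$ be integers.*

*(a) $V$ is classically free.*

*(b) If $n+r+1-m/2>0$, then $V$ is simple, so $L_n(\mathfrak{osp}_{m|2r})=V$ is classically free. In particular, $L_n(\mathfrak{osp}_{1|2r})$ is classically free for all $n,r\geq 1$.*

### Previous results

For $m\ge1$ the theorem is due to Creutzig, Linshaw and Song [CLS, Theorem 3.1 and Corollaries 2.1, 3.1]. Their proof is the only one I know of; see [Kan] for a recent account of the subject. It has three inputs:

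1. The first and second fundamental theorems of invariant theory for the arc space of $Sp_{2n}$ [LS2]. These rest on a standard monomial theory for derivatives of Pfaffians of all sizes, with a long straightening argument.
2. The extension of those theorems to odd variables, the identification of $V$ with a coset, and a comparison of three filtrations [LS1].
3. For (b), a theorem of Arakawa, Creutzig and Kawasetsu on simplicity of cosets, stated as [CLS, Theorem 2.1].

The case $m=0$ is due to Linshaw and Song [LS1], and for $r=1$ to van Ekeren and Heluani [EH]. Also for $m=0$, Primc and Šikić [PŠ] found a monomial spanning set of $L_n(\mathfrak{sp}_{2r})$. Primc and Trupčević [PT] proved that it is a basis, by reduction to a theorem proved with intertwining operators. Kanade [Kan] suggested that this basis should give another proof of classical freeness for $m=0$.

### What is new

The proof below uses none of these results. We define a set of *admissible* monomials in the negative modes of the currents, and prove directly that they span $(R_V)_\infty$ and are linearly independent in $V$. Both steps use the same statistic, $\big(\sum(s^2+t^2),\ \sum st\big)$, and the same two elementary lemmas. We never determine a ring of invariants or a coset, and only Pfaffians of the single size $2n+2$ occur.

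As a by-product, the admissible monomials give a basis of $V$. For $m=0$ admissibility is the condition of [PŠ], up to labelling. For $m>0$ I have not found this basis in the literature.

Several ideas are borrowed.

- Nestings occur as leading terms of ordinary Pfaffians in Herzog and Trung [HT].
- Splitting a monomial into $n$ nesting-free pieces is the method of Sturmfels and Sullivant [StS].
- Merging an index and a derivative order into one integer is familiar from the quantum Grassmannian [SoS].
- Proving classical freeness by counting dimensions is standard [EH, L2, Kan].
- The proof of (b) follows the usual Casimir argument for integrable modules [K1, Chapters 9–10]. See [GS] for related simplicity results for superalgebras.

### Background used

Besides the free-field realization that defines $V$, we use the following standard facts.

**(F1)** $V=\bigoplus_{\Delta\ge0}V_\Delta$ is graded by conformal weight, with finite-dimensional pieces, and $R_V$ is generated by $\mathfrak g$. The map $\Phi$ is surjective and preserves conformal weight, where $\partial$ has weight $1$. Also $\dim(\operatorname{gr}^FV)_\Delta=\dim V_\Delta$. See [L1, L2].

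**(F2)** If $n+h^\vee\ne0$, the conformal weight grading is given by the Sugawara operator $L_0$ [K2, §5.7]. Consequently, if $v\in V_\Delta$ is a $\mathfrak g$-highest weight vector of weight $\lambda$ that is killed by all positive modes of the currents, then $2(n+h^\vee)\Delta=(\lambda,\lambda+2\rho)$. This is needed only for (b).

## 2. Two lemmas about integers

Put $N=m+2r$. Fix a homogeneous basis of $\mathbb C^{m|2r}$, indexed by $0\le i<N$, and let $|i|\in\{0,1\}$ be the parity of the $i$th vector. We encode an index $i$ and a derivative order $p\ge0$ by the single nonnegative integer
$$s=i+Np.$$
Call $s$ *bosonic* if $|i|=0$ and *fermionic* if $|i|=1$.

Let $\Lambda=\mathbb C[\xi_0,\dots,\xi_{N-1},y]$ be the free supercommutative algebra in which $y$ is even and $\xi_i$ has parity *opposite* to $|i|$. Put
$$\zeta_{i+Np}=\xi_i\,y^p.$$
A product $\zeta_{s_1}\cdots\zeta_{s_d}$ vanishes exactly when two bosonic entries are congruent modulo $N$. Two nonzero products agree up to sign exactly when their indices have the same multiset of residues modulo $N$ and the same sum.

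Call a multiset of integers *balanced* if $\max-\min\le N$.

**Lemma 1.** *Let $\mu\in\Lambda$ be a nonzero monomial of degree $d\ge1$ in the $\xi_i$. Among the multisets $\{s_1,\dots,s_d\}$ with $\zeta_{s_1}\cdots\zeta_{s_d}=\pm\mu$, exactly one is balanced. It is the unique minimizer of $\sum s_j^2$.*

*Proof.* If two entries satisfy $t>s+N$, replace them by $s+N$ and $t-N$. This preserves the product and lowers the sum of squares by $2N(t-s-N)>0$. So every minimizer is balanced.

Suppose that $S\ne S'$ are both balanced, and delete their common entries. What remains is two disjoint nonempty multisets with the same residues and the same sum. Match their entries by residue. The differences are nonzero multiples of $N$ with sum zero. So there are remaining entries $s,t$ of $S$ and $s',t'$ of $S'$ with $s\ge s'+N$ and $t'\ge t+N$. Since $S$ and $S'$ are balanced,
$$s\le t+N\le t'\le s'+N\le s.$$
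Thus $s=t'$, contradicting disjointness. ∎

Let $S,T$ be multisets of $d$ integers each. A *pairing* of $S$ with $T$ is a multiset of $d$ ordered pairs whose first entries form $S$ and whose second entries form $T$. An *inversion* consists of two pairs $(s,t),(s',t')$ with $s<s'$ and $t>t'$.

**Lemma 2 (rearrangement inequality).** *Exactly one pairing has no inversion, and it is the unique maximizer of $\sum st$. The unique minimizer pairs $S$ in increasing order with $T$ in decreasing order.*

*Proof.* A pairing without inversions, listed lexicographically, has both coordinates weakly increasing, and this determines it. In any other pairing, exchanging $t$ and $t'$ in an inversion raises the sum by $(s'-s)(t-t')>0$. For the minimizer, replace $T$ by $-T$. ∎

An *edge* is a pair $e=(s,t)$ with
$$0\le s\le t\le s+N\qquad\text{and}\qquad \zeta_e:=\zeta_s\zeta_t\ne0.$$
Its parity is that of $\zeta_e$, so it is odd when exactly one endpoint is fermionic. By Lemma 1 with $d=2$, the elements $\zeta_e$ are, up to sign, the nonzero monomials $\xi_i\xi_jy^k$, each occurring once.

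## 3. The currents and the Pfaffian relation

Let $(g_{ij})$ be the matrix of the form on $\mathbb C^{m|2r}$ that defines $\mathfrak g$. It is symmetric on the even part, skew-symmetric on the odd part, and zero between them.

The algebra $\mathcal F=\mathcal S(nm)\otimes\mathcal E(2nr)$ is freely generated by fields $a_i^c,b_i^c$ of parity $|i|$, where $0\le i<N$ and $1\le c\le n$, with
$$a_i^c(z_1)\,b_j^{c'}(z_2)\sim\frac{\delta_{cc'}\,g_{ij}}{z_1-z_2}$$
and regular $aa$ and $bb$ products. We call $c$ the *colour*. Write $a^c_{i+Np}$ and $b^c_{i+Np}$ for the $(-p-1)$st modes of these fields. As a vector space, $\mathcal F$ is the free supercommutative algebra on the variables $a_s^c,b_s^c$, $s\ge0$. Negative modes act by multiplication, and nonnegative modes lower the polynomial degree by one.

The $Sp_{2n}$-invariant quadratics
$$X_{ij}=\sum_{c=1}^n\big(a_i^cb_j^c-b_i^ca_j^c\big)$$
are the currents of $\mathfrak g\cong\bigwedge^2\mathbb C^{m|2r}$ at level $n$. By definition, $V$ is the vertex subalgebra that they generate.

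Consider the odd elements $\alpha^c=\sum_s\zeta_sa_s^c$ and $\beta^c=\sum_s\zeta_sb_s^c$ of the supercommutative algebra $(\mathbb C[\xi]\otimes\mathcal F)[[y]]$. Define quadratic polynomials $q_e\in\mathcal F$, indexed by edges, by
$$\sum_c\alpha^c\beta^c=\sum_e\zeta_e\,q_e.$$
Explicitly,
$$q_e=\sum_{c=1}^n\ \sum_{(u,v):\ \zeta_u\zeta_v=\pm\zeta_e}\pm\,a_u^cb_v^c, \tag{1}$$
where $(u,v)$ runs over ordered pairs and the sign depends only on $(u,v)$.

For an edge $(i,j)$ with $j<N$, we have $q_{(i,j)}=\pm X_{ij}$ if $i<j$, and $q_{(i,i)}=\frac12X_{ii}$. These elements form a basis of $\mathfrak g$. For a general edge $e$, write $\zeta_e=\pm\xi_i\xi_jy^k$ with $i\le j$, and put
$$X_e=(q_{(i,j)})_{(-k-1)}.$$
Separating the terms that involve only negative modes of the free fields gives
$$X_e=\pm(\text{multiplication by }q_e)+(\text{terms that do not raise polynomial degree}). \tag{2}$$

Let $P$ be the free supercommutative algebra with one generator $x_e$ for each edge. Give $x_e$ the parity of $e$ and conformal weight $k+1$, with $k$ as above. Put
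$$\Omega=\sum_e\zeta_e\,x_e,$$
and let $I\subset P$ be the ideal generated by the coefficients of $\Omega^{n+1}$ with respect to the monomials of $\Lambda$. These coefficients are homogeneous for conformal weight.

**Lemma 3.** *There is a surjection $P/I\to(R_V)_\infty$ that preserves conformal weight.*

*Proof.* Let $P_0\cong\operatorname{Sym}(\mathfrak g)$ be the subalgebra generated by the $x_{(i,j)}$ with $j<N$. Let $\Omega_0=\Omega|_{y=0}$, and let $I_0\subset P_0$ be the ideal generated by the coefficients of $\Omega_0^{n+1}$. These are the super-Pfaffians of size $2n+2$.

Define a derivation $\partial$ of $P$ by $\partial\Omega=d\Omega/dy$. Then $x_e=\pm\partial^kx_{(i,j)}/k!$, so $P=(P_0)_\infty$. Since $\Omega^{n+1}=\exp(y\partial)(\Omega_0^{n+1})$, we get $P/I=(P_0/I_0)_\infty$. It therefore suffices to show that the surjection $P_0\to R_V$ given by $x_{(i,j)}\mapsto q_{(i,j)}$ kills $I_0$.

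Extend scalars to $\mathbb C[\xi]$, and consider the $2n$ odd elements
$$\alpha_0^c=\sum_{i<N}\xi_ia_i^c,\qquad \beta_0^c=\sum_{i<N}\xi_ib_i^c$$
of the vertex superalgebra $\mathbb C[\xi]\otimes\mathcal F$. The only possible singular term in their operator products has coefficient $\pm\sum_{i,j}g_{ij}\xi_i\xi_j$. This is zero, because $g$ is symmetric where the $\xi_i$ anticommute and skew-symmetric where they commute.

So these elements generate a commutative vertex superalgebra, in which the normally ordered product is associative and supercommutative. The $(n+1)$st normally ordered power of
$$\sum_c\alpha_0^c\beta_0^c=\sum_{e=(i,j),\ j<N}\zeta_e\,q_e\ \in\ \mathbb C[\xi]\otimes V$$
has degree $2n+2$ in $2n$ odd elements, so it is zero. Its image in $\mathbb C[\xi]\otimes R_V$ is the image of $\Omega_0^{n+1}$. ∎

## 4. Admissible monomials

Write $s\prec t$ if $s<t$, or if $s=t$ and $s$ is fermionic. This relation is transitive, and the edges are exactly the pairs with $s\prec t\prec s+N$.

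An edge $(s,t)$ *encloses* an edge $(s',t')$ if $s\prec s'$ and $t'\prec t$. In particular, an edge with two fermionic endpoints encloses itself. A *nest* is a sequence of edges, each enclosing the next.

We consider nonzero monomials of $P$ up to sign. They correspond to multisets of edges in which no odd edge is repeated.

**Definition.** A monomial is *admissible* if no $n+1$ of its edges, counted with multiplicity, can be arranged into a nest.

The *score* of a monomial $M=\prod_jx_{(s_j,t_j)}$ is
$$w(M)=\big(w_1(M),w_2(M)\big)=\Big(\sum_j(s_j^2+t_j^2),\ \sum_js_jt_j\Big)\in\mathbb Z^2.$$
Scores add under multiplication, and we compare them lexicographically.

**Proposition 4.** *The admissible monomials span $P/I$.*

*Proof.* Let $M_0=\prod_{j=1}^{n+1}x_{(s_j,t_j)}$ be the monomial of a nest, so that
$$s_1\prec\dots\prec s_{n+1}\prec t_{n+1}\prec\dots\prec t_1\prec s_1+N.$$
This chain shows that the multiset $S$ of its $2n+2$ endpoints is balanced, and that no two bosonic entries of $S$ are congruent modulo $N$. Hence $\mu=\prod_j\zeta_{s_j}\zeta_{t_j}\ne0$.

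The terms $\zeta_ex_e$ of $\Omega$ are even, so they commute. By the multinomial theorem, the coefficient of $\mu$ in $\Omega^{n+1}$ is a linear combination, with all coefficients nonzero, of the monomials
$$M'=x_{f_1}\cdots x_{f_{n+1}}\quad\text{such that}\quad\zeta_{f_1}\cdots\zeta_{f_{n+1}}=\pm\mu.$$
One of these is $M_0$. Every other one has larger score:

- If the endpoint multiset of $M'$ is not $S$, then $w_1(M')>w_1(M_0)$ by Lemma 1.
- If it is $S$, then $w_1(M')=w_1(M_0)$. Listing every edge of $M'$ in both orders gives a pairing of $S$ with itself. This pairing determines $M'$, and its sum $\sum st$ is $2w_2(M')$. For $M_0$ it pairs increasing order with decreasing order. So $w_2(M')>w_2(M_0)$ by Lemma 2.

Every inadmissible monomial is divisible by such an $M_0$. Modulo $I$, it is therefore a combination of monomials of the same conformal weight and larger score. There are finitely many monomials of each conformal weight, so this rewriting terminates. ∎

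Let $\phi:P\to\mathcal F$ be the homomorphism of supercommutative algebras given by $x_e\mapsto q_e$.

**Proposition 5.** *The polynomials $\phi(M)$, for $M$ admissible, are linearly independent.*

*Proof.* We attach to each admissible $M$ a monomial $T(M)\in\mathcal F$ that detects it.

*Step 1: colouring.* Write $M=x_{e_1}\cdots x_{e_d}$, with $e_j=(s_j,t_j)$ and with the lengths $t_j-s_j$ weakly decreasing. Let $c_j$ be the greatest length of a nest that is a subsequence of $e_1,\dots,e_d$ ending at position $j$. Since $M$ is admissible, $1\le c_j\le n$. Give $e_j$ the colour $c_j$.

If $j<l$ and $c_j=c_l$, then neither of $e_j,e_l$ encloses the other. Indeed, if $e_j$ encloses $e_l$, then $c_l>c_j$. If $e_l$ encloses $e_j$, the ordering by length forces $e_l=e_j$, and we are back in the first case.

*Step 2: the test monomial.* Put
$$T(M)=\prod_{j=1}^d a_{s_j}^{c_j}\,b_{t_j}^{c_j}.$$
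We check that no odd variable is repeated, so that $T(M)\neq0$. Suppose two edges of the same colour share a fermionic left endpoint. If their right endpoints differ, or are equal and fermionic, then one edge encloses the other. If their right endpoints are equal and bosonic, then $M$ repeats an odd edge. Both cases are impossible. The same argument applies to a shared fermionic right endpoint.

*Step 3: triangularity.* Let $M'=x_{f_1}\cdots x_{f_d}$ be a monomial with $w(M')\ge w(M)$. By (1), a term in the expansion of $\phi(M')$ is obtained by choosing a summand $\pm a_{u_j}^{c'_j}b_{v_j}^{c'_j}$ from each factor $q_{f_j}$. Suppose that this term is $\pm T(M)$.

By Lemma 1,
$$w_1(M')\le\sum_j(u_j^2+v_j^2)=w_1(M).$$
Since $w(M')\ge w(M)$, equality holds. By the uniqueness in Lemma 1, each $(u_j,v_j)$ is then $f_j$ or its reverse.

Fix a colour $c$. The chosen pairs $(u_j,v_j)$ with $c_j'=c$ form a pairing of the left endpoints of the colour-$c$ edges of $M$ with their right endpoints. Those edges themselves form such a pairing, and by Step 1 it has no inversion. Applying Lemma 2 to each colour gives
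$$w_2(M')=\sum_ju_jv_j\le\sum_js_jt_j=w_2(M).$$
Again equality must hold. By the uniqueness in Lemma 2,
$$\{(c_j',u_j,v_j)\}_j=\{(c_j,s_j,t_j)\}_j\quad\text{as multisets}. \tag{3}$$
In particular, $M'=M$.

The expansion of $\phi(M)$ does contain a term $\pm T(M)$. By (3), any two such terms differ only by permuting the choices made in equal factors $q_e$. Repeated factors are even, so all these terms have the same sign. Hence $T(M)$ has nonzero coefficient in $\phi(M)$.

*Step 4: conclusion.* Suppose there is a nontrivial linear relation among the $\phi(M)$. By homogeneity we may assume that all monomials in it have the same degree $d$. Choose $M$ of least score among those with nonzero coefficient. By Step 3, $T(M)$ occurs in $\phi(M)$ and in no other term of the relation. This is a contradiction. ∎

## 5. Proof of part (a)

For each admissible monomial $M=x_{e_1}\cdots x_{e_d}$, with its factors in any fixed order, put
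$$v_M=X_{e_1}\cdots X_{e_d}|0\rangle\in V.$$
This vector has the same conformal weight as $M$. By (2), it equals $\pm\phi(M)$ plus terms of polynomial degree less than $2d$. Taking the top-degree part of a linear relation and applying Proposition 5 shows that the $v_M$ are linearly independent.

Let $A_\Delta$ be the number of admissible monomials of conformal weight $\Delta$. This independence, (F1), Lemma 3 and Proposition 4 give, in that order,
$$A_\Delta\le\dim V_\Delta=\dim(\operatorname{gr}^FV)_\Delta\le\dim\big((R_V)_\infty\big)_\Delta\le\dim(P/I)_\Delta\le A_\Delta.$$
So equality holds throughout, and the surjection $\Phi$ is an isomorphism. ∎

The same equalities prove the following.

**Corollary 6.** *We have $\operatorname{gr}^FV\cong P/I$, and the vectors $v_M$, for $M$ admissible, form a basis of $V$.*

## 6. Proof of part (b)

Put $\kappa=n+h^\vee=n+r+1-m/2$, and assume $\kappa>0$.

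We use the usual orthogonal coordinates $\delta_1,\dots,\delta_r,\epsilon_1,\dots,\epsilon_{\lfloor m/2\rfloor}$ for weights of $\mathfrak g$, with $(\delta_i,\delta_i)=\frac12$ and $(\epsilon_j,\epsilon_j)=-\frac12$. Take the standard positive roots of $\mathfrak{sp}_{2r}\oplus\mathfrak{so}_m$. As positive odd roots take $\delta_i\pm\epsilon_j$, together with $\delta_i$ when $m$ is odd. Then
$$\rho=\sum_i\Big(r+1-i-\frac m2\Big)\delta_i+\sum_j\Big(\frac m2-j\Big)\epsilon_j.$$

Let $J\subset V$ be a nonzero ideal. It is graded by (F2). Let $\Delta$ be least with $J_\Delta\ne0$. Then $J_\Delta$ is a finite-dimensional $\mathfrak g$-module killed by all positive modes of the currents. Choose a highest weight vector $v\in J_\Delta$, of weight
$$\lambda=\sum_i\lambda_i\delta_i+\sum_j\nu_j\epsilon_j,$$
and put $\ell=\sum_i\lambda_i$. We need three observations.

**(i)** The weight $\lambda$ is a sum of at most $\Delta$ roots. So its coordinates are integers and $\ell\le2\Delta$.

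**(ii)** The weight $\lambda$ is dominant for $\mathfrak{sp}_{2r}\oplus\mathfrak{so}_m$. So $\lambda_1\ge\dots\ge\lambda_r\ge0$, and $\nu_j\ge0$ whenever $2j<m$. In particular, $\nu_j(\nu_j+m-2j)\ge0$ for all $j$.

**(iii)** We have $\lambda_1\le n$.

To prove (iii), take the basis of $\mathbb C^{m|2r}$ to consist of weight vectors. A root vector for $\theta=2\delta_1$ is then $E=\sum_ca_i^cb_i^c$ for a suitable fermionic $i$. Since $g_{ii}=0$, the $2n$ fields $a_i^c(z),b_i^c(z)$ anticommute, so $E(z)^{n+1}=0$. The modes of $E$ commute with each other, and $E_{(k)}v=0$ for $k\ge0$. The constant term of $E(z)^{n+1}v$ therefore gives $E_{(-1)}^{n+1}v=0$.

Let $E'$ be the root vector for $-\theta$ with $(E,E')=1$. The operators $E'_{(1)}$, $n-\theta^\vee_{(0)}$, $E_{(-1)}$ form an $\mathfrak{sl}_2$-triple. For this triple, $v$ is a highest weight vector of weight $n-\lambda_1$ that generates a finite-dimensional module. Hence $n-\lambda_1\ge0$, which is (iii).

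Now (F2) reads
$$4\kappa\Delta=\sum_i\lambda_i(\lambda_i+2r+2-2i-m)-\sum_j\nu_j(\nu_j+m-2j).$$
Using (ii) and (iii), and then (i) and $\kappa>0$, we obtain
$$4\kappa\Delta\ \le\ (n+2r-m)\,\ell\ =\ 2\kappa\ell-(n+2)\ell\ \le\ 4\kappa\Delta-(n+2)\ell.$$
Thus $\ell=0$, and the first inequality then gives $\Delta=0$. So $J$ contains the vacuum, and $J=V$.

Hence $V$ is simple and equals $L_n(\mathfrak{osp}_{m|2r})$, which is classically free by (a). For $m=1$, the condition $\kappa>0$ always holds. ∎

## 7. Two remarks

**An example.** Take $m=0$ and $r=n=1$, so that $N=2$ and every index is fermionic. The edges of conformal weights $1$, $2$ and $3$ are
$$(0,0),(0,1),(1,1);\qquad(0,2),(1,2),(1,3);\qquad(2,2),(2,3),(3,3).$$
A monomial is admissible exactly when its edges can be listed with both coordinates strictly increasing. Counting gives $1+3q+4q^2+7q^3+\cdots$, the graded dimension of $L_1(\mathfrak{sl}_2)$.

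**Invariant theory as a consequence.** We have $\phi(\Omega)^{n+1}=(\sum_c\alpha^c\beta^c)^{n+1}=0$, so $I\subset\ker\phi$. Propositions 4 and 5 then give $\ker\phi=I$. Their proofs also apply when $r=0$. In that case this equality is, over $\mathbb C$, the second fundamental theorem for the arc space of $Sp_{2n}$ from [LS2], which is the main input of the earlier proof.
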